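\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cg}{\check g}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{On the Solutions of a Single Ruijsenaars Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all meromorphic solutions of
\[
\sum_{\substack{I\subseteq\{1,\ldots,n\}\\ |I|=k}}
\Bigg(\prod_{\substack{i\in I\\ j\notin I}}h(x_j-x_i)h(x_i-x_j-i\beta)-
\prod_{\substack{i\in I\\ j\notin I}}h(x_i-x_j)h(x_j-x_i-i\beta)\Bigg)=0
\]
for one fixed triple $(n,k,\beta)$ with $n\ne2k$, assuming nothing about poles or
growth. Besides trivial solutions and those of Ruijsenaars, there is a second
elliptic family when $n$ is even. There are also sporadic solutions, which require
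$k\in\{1,n-1\}$ and $n\in\{3,4,5,6,7,10\}$. If one such equation holds for a
sequence $\beta\to0$, then only the Ruijsenaars solutions remain, even among germs.
\end{abstract}

\section{Introduction}

We study the functional equation
\begin{equation}\label{main}
\sum_{\substack{I\subseteq\{1,\ldots,n\}\\ |I|=k}}
\Bigg(\prod_{\substack{i\in I\\ j\notin I}}h(x_j-x_i)h(x_i-x_j-i\beta)-
\prod_{\substack{i\in I\\ j\notin I}}h(x_i-x_j)h(x_j-x_i-i\beta)\Bigg)=0
\end{equation}
for a single $n$, a single $k$ and a single step $\beta\in\C\setminus\{0\}$. The two
sums coincide when $n=2k$, so throughout $1\le k\le n-1$ and $n\ne2k$. With
$\eta=i\beta$, the equation involves $h$ only through
\begin{equation}\label{sym}
g(x)=h(-x)h(x-\eta),\qquad\text{which satisfies}\qquad g(\eta-x)=g(x).
\end{equation}
Every meromorphic $g$ on $\C$ with this symmetry comes from some $h$. Indeed
$g(y+\eta/2)$ is even, so splitting its zeros and poles into opposite pairs writes
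it as $H(y)H(-y)$, and we take $h(x)=H(x+\eta/2)$. At a fixed step the unknown is
therefore $g$.

For a discrete subgroup $\Lambda\subset\C$ of rank $2$, $1$ or $0$, let $s(x)$ be
respectively $\sigma(x)$, $\sinh(ax)/a$ or $x$, with zero set $\Lambda$. Put
$\zeta=s'/s$. Let $\cB$ be the class of functions
\[
b\,e^{\alpha x}\frac{s(x+\nu)}{s(x)}\quad(\text{any rank}),\qquad
\frac{b\,e^{\alpha x}}{s(x)}\quad(\text{rank}\le1),\qquad b\ne0 .
\]
These are the solutions of Ruijsenaars and their degenerations. For a nontrivial
character $\chi:\Lambda\to\{\pm1\}$, let $\phi$ be the odd function
$\sqrt{\wp-e_i}$ or $a/\sinh ax$ that has simple poles on $\Lambda$ and satisfies
$\phi(x+\lambda)=\chi(\lambda)\phi(x)$. We prove the following.

\begin{thm}\label{t1}
Fix $n$, $k$ and $\beta$. A function $h\not\equiv0$, meromorphic on $\C$, satisfies
(\ref{main}) if and only if $g$ is of one of these types, with $A$, $B$ constants:
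\begin{itemize}
\item[(T)] $g(-x)=\epsilon g(x)$, where $\epsilon=\pm1$ and $\epsilon^{k(n-k)}=1$;
\item[(I)] $g(x)=A\,[\zeta(x)-\zeta(x-\eta)]+B$;
\item[(II)] $n$ is even and $g(x)=A\,[\phi(x)-\phi(x-\eta)]$;
\end{itemize}
or else $k\in\{1,n-1\}$ and one of the following holds:
\begin{itemize}
\item[(S1)] $n=3$ and $g(x)+g(-x)$ is constant;
\item[(S2)] $n=4$ and $g(x)=\psi(x)+\psi(\eta-x)$, where $\psi\in\cB$ and
$\psi(x+\eta)=\xi\psi(x)$ for a primitive cube root of unity $\xi$;
\item[(S3)] $(n,M)=(5,4)$ or $(7,3)$, and $g=A\big(Y-1/(Y-c)\big)$;
\item[(S4)] $(n,M)=(6,5)$ or $(10,3)$, and $g=A\big(Y-Y/(Y^2-c^2)\big)$.
\end{itemize}
In (S3) and (S4), $Y=2\cos a(x-\eta/2)$, $c=2\cos(a\eta/2)$, and $e^{ia\eta}$ is a
primitive $M$-th root of unity.
\end{thm}

Type (T) satisfies the equation term by term. Type (I) consists of the functions $g$
produced by $h\in\cB$. Each sporadic solution has a period $M\eta$ with
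$2\le M\le5$. When the step is allowed to vary, only $\cB$ survives.

\begin{thm}\label{t2}
Fix $n$ and $k$. A meromorphic germ $h\not\equiv0$ at the origin satisfies
(\ref{main}) for a sequence of nonzero steps $\beta\to0$ if and only if $h\in\cB$.
\end{thm}

We now describe the background. The relativistic Calogero--Moser systems were
introduced in \cite{RS}. Ruijsenaars \cite{R} quantised their integrals as
difference operators, reduced commutativity to the family of equations (\ref{main})
for all $n$ and $k$, and solved these with the sigma function. He expected this
solution to be unique. Byatt-Smith and Braden addressed uniqueness using their
Fourier analysis of the classical equation \cite{BSB1}.

\begin{thm}[\cite{BSB2}]\label{t3}
Let $h$ be analytic near the real axis, except for a simple pole at $0$ or a
periodic array of simple poles. If $h$ solves (\ref{main}) for arbitrary $\beta>0$,
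then $h=be^{\alpha x}\sigma(x+\nu)/(\sigma(x)\sigma(\nu))$, degenerations included.
\end{thm}

Their argument uses the equation with $k=1$ and a varying step. Theorem \ref{t2}
removes every hypothesis on the poles and on the real axis, and applies to each $k$
separately. Theorem \ref{t1} gives the answer when the step cannot vary. The
functions (II) appear in \cite{BSB2} for $k=1$, where they are rejected as not being
of the form (\ref{sym}). That is so when $h$ must be independent of $\beta$. At a
fixed step they do factorise, so uniqueness fails for every even $n$.

The closest result we know that involves no varying step comes from topology. If
$g=1/x+O(1)$, the equation with $k=1$ says that the genus with characteristic series
$xg(x)$ agrees on $\mathbb P(E)$ and $\mathbb P(E^*)$ for bundles $E$ of rank $n$.

\begin{thm}[\cite{Sch}]
A genus has this property for all ranks $n$ if and only if $g'^2$ is a monic
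quartic polynomial in $g$.
\end{thm}

This leads to family (I). Schreieder does not assume the symmetry (\ref{sym}), but he
imposes all ranks at once and a simple pole. For odd $g$, $k=1$ and even $n$, our
equation is a case of Hirzebruch's functional equation, which Bunkova \cite{Bun}
solved for $n\le6$. We have not found the solutions (S2)--(S4) in the literature.

\section{Proof of Theorem 1}

The equation is unchanged by $k\to n-k$, so we assume $k<\ell:=n-k$ and put
\[
d=\ell-k,\qquad N=d+2,\qquad
S_{n,k}=\sum_{|I|=k}\prod_{i\in I,\,j\notin I}g(x_i-x_j),\qquad
\Delta_{n,k}=S_{n,k}-S_{n,\ell}.
\]
Then (\ref{main}) reads $\Delta_{n,k}=0$. We write $\check f(x)=f(-x)$,
$T_af(x)=f(x+a)$ and $T=T_\eta$, so that $\cg=Tg$. The even and odd parts of $g$ are
$g_e$ and $g_o$.

We first treat functions that are regular at the origin or odd. For the others,
residues reduce the equation to $\Delta_{N,1}=0$ and locate the poles. We then prove
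an algebraic addition theorem, and finish by examining the behaviour at infinity.

\subsection{Residues}\label{s:res}

Suppose that $g$ has a pole at $a$ or at $-a$. Let $m$ be the larger of the two
orders and write $g(\pm(a+t))=r_\pm t^{-m}+\cdots$. Take the variables to be $k$
pairs $y_i+a+t_i,\ y_i$ together with $w_1,\ldots,w_d$. The coefficient of
$\prod t_i^{-m}$ comes from the subsets $I$ that separate every pair. Such a subset
contains none of the $w$'s if $|I|=k$, and all of them if $|I|=\ell$. Put
$K=\{i:y_i\in I\}$ and $\langle f\rangle_i=\prod_rf(y_i-w_r)$. Then
$\Delta_{n,k}=0$ gives
\begin{equation}\label{pairs}
\sum_{K}r_+^{k-|K|}r_-^{|K|}\prod_{i<j}\Phi^K_{ij}
\Big(\prod_{i\notin K}\langle T_ag\rangle_i\prod_{i\in K}\langle g\rangle_i-
\prod_{i\notin K}\langle\cg\rangle_i\prod_{i\in K}\langle T_a\cg\rangle_i\Big)=0 .
\end{equation}
Here $\Phi^K_{ij}=g(b+y_i-y_j)\,g(b-y_i+y_j)$, with $b=a$, $0$ or $-a$ according as
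$K$ contains none, one or both of $i,j$.

Now take $a=\eta$ and a single pair $x_{n-1}=y+\eta+t$, $x_n=y$. Suppose that
$r_-=0$, or that $T^2g=\epsilon g$ with $\epsilon=\pm1$ and $\epsilon^d=1$. By
(\ref{sym}) the coefficient of $t^{-m}$ in $\Delta_{n,k}$ factorises as
\begin{equation}\label{onepair}
\Big(r_+\prod_{i\le n-2}g(x_i-y)+\epsilon^{k-1}r_-\prod_{i\le n-2}g(y-x_i)\Big)
\Delta_{n-2,k-1}.
\end{equation}

This shows that (I) and (II) are solutions, by the induction of \cite{R}. Let
$\Lambda$ have rank $2$ and $2\eta\notin\Lambda$. Shifting a variable by
$\lambda\in\Lambda$ multiplies $\Delta_{n,k}$ by $\chi(\lambda)^k=\chi(\lambda)^\ell$,
with $\chi=1$ for type (I). The function $\Delta_{n,k}$ is symmetric, so it has no
simple pole at $x_i=x_j$. By (\ref{onepair}) and induction from $\Delta_{d,0}=0$, it
has none at $x_i-x_j=\pm\eta$. Hence it is constant, and being odd it vanishes. The
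other cases follow by taking limits.

We say that $g$ has \emph{standard poles} if there are a discrete group
$\Lambda\not\ni\eta$ and a character $\chi:\Lambda\to\{\pm1\}$ with $\chi^n=1$ such
that $T_\lambda g=\chi(\lambda)g$, and the poles of $g$ are simple and fill
$\Lambda\cup(\eta+\Lambda)$. The residues at $0$ and $\eta$ are opposite by
(\ref{sym}). So if such a $g$ is bounded away from its poles, Liouville's theorem
shows that it is of type (I) or (II).

\subsection{Functions regular at the origin}\label{s:reg}

Put $u=g(x)$ and $v=g(-x)$. If $g(0)=0$, set $k$ variables equal to $x$ and the rest
to $0$. One term of each sum survives, so $u^{k\ell}=v^{k\ell}$ and $g$ is of type
(T).

Now let $g(0)=1$, with $g$ not even. Setting one variable, or two, equal to $x$ and
the rest to $0$ gives
\begin{gather}
k(u^\ell-v^\ell)=\ell(u^k-v^k),\label{r1}\\
k(k-1)(u^{2\ell}-v^{2\ell})+2k\ell(uv)^{k-1}(u^d-v^d)=\ell(\ell-1)(u^{2k}-v^{2k}).
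\label{r2}
\end{gather}
The ratio $t=v/u$ is not constant, and (\ref{r1}) reads
$u^d=\ell(1-t^k)/\big(k(1-t^\ell)\big)$. Continue this algebraic function to
$t_0=e^{2\pi i/\ell}$, where $u\to\infty$. By (\ref{r1}), equation (\ref{r2}) becomes
\[
(k-1)(u^k-v^k)(u^\ell+v^\ell)+2k(uv)^{k-1}(u^d-v^d)=(\ell-1)(u^{2k}-v^{2k}).
\]
If $k\ge2$, the first term grows like $2(k-1)(1-t_0^k)u^n$ and nothing balances it.
If $k=1$ and $n\ge5$, the same is true of the second term, which grows like
$2(1-t_0^{\,n-2})u^{n-2}$. So $k=1$ and $n\le4$. For $n=3$, (\ref{r1}) gives $u+v=2$,
which is (S1).

For $n=4$, (\ref{r1}) gives $u^2+uv+v^2=3$. Thus $g=2\cos(\vartheta+\pi/3)$ near $0$,
with $\vartheta$ odd and not zero. Writing $\vartheta_{ij}=\vartheta(x_i-x_j)$, one
finds that $\Delta_{4,1}$ is a nonzero multiple of
$\sum_{i\ne j}\sin\big(\sum_l\vartheta_{il}-2\vartheta_{ij}\big)$. At $(x,y,0,0)$ this
sum equals
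\[
2\sin\big(\vartheta(x)+\vartheta(y)\big)
\big[\cos\big(\vartheta(x)-\vartheta(y)-\vartheta(x-y)\big)-1\big].
\]
Hence $\vartheta=ax$, and (\ref{sym}) requires $e^{ia\eta}=e^{-2\pi i/3}$. This is
(S2) with $\psi=e^{i(ax+\pi/3)}$.

From now on $g$ has a pole at $0$, and therefore also at $\eta$.

\subsection{Odd functions}\label{s:odd}

Let $g$ be odd and not of type (T). Then $k$ and $\ell$ are odd, $n$ is even,
$Tg=-g$, and the equation is $S_{n,k}=0$. We show that $g=A\phi$ with
$\eta\in\Lambda$ and $\chi(\eta)=-1$. This is of type (II).

The order $m$ of the pole at $0$ is odd. By scaling, the function $x^{-m}$ also
satisfies $S_{n,k}=0$. Suppose $m\ge3$, and put two variables at $y\pm t/2$ in the
equation for $x^{-m}$. The coefficient of $t^{1-m}$ gives
\[
\sum_{|J|=k-1}\ \prod_{i\in J,\,j\notin J}(x_i-x_j)^{-m}
\Big(\sum_{j\notin J}\frac1{y-x_j}-\sum_{i\in J}\frac1{y-x_i}\Big)=0,
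\]
where $J\subseteq\{1,\ldots,n-2\}$. Letting $y\to\infty$ gives $d\,S_{n-2,k-1}=0$.
Repeating this leads to $S_{d,0}=0$, which is false. So $m=1$.

Let $a$ be any pole. Since $S_{n,k}=0$, equation (\ref{pairs}) holds with the second
product omitted. Put $w_r=0$ and let all the $y_i$ tend to $y$ at the same rate. The
term $K=\emptyset$ has the highest possible order of singularity. So the leading
coefficient is a nontrivial homogeneous polynomial relation between $g(y+a)$ and
$g(y)$. Hence $T_ag$ is a multiple of $g$, and by oddness $T_ag=\pm g$. The poles are
therefore simple and form a group $\Lambda\ni\eta$, and $g-A\phi$ is entire for some
$A$. In rank $2$ this difference vanishes by Liouville's theorem.

In rank $1$, let $k$ of the variables tend to $x$ and the rest to $0$. Consider the
terms of $S_{n,k}$ for which $I$ contains exactly $j$ of the first $k$ variables.
Their sum is symmetric in each cluster and so has a finite limit. The limit is a
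differential polynomial in $g(x)$ with constant coefficients, of degree
$j(d+j)+(k-j)^2$. It is $g^{k\ell}$ for $j=k$, and has lower degree for $j<k$.

Clunie's lemma \cite[Lemma 3.3]{Hay} says that if $g^p$ equals such a polynomial of
degree less than $p$, then $m(r,g)=S(r,g)$ in Nevanlinna's notation. Since
$N(r,g)=O(r)$, the function $g$ has finite order and $m(r,g)=O(\log r)$. Thus
$g-A\phi$ is a polynomial. It changes sign under $T$, so it is zero.

From now on $g$ is neither even nor odd. Thus $V=\C g+\C\cg$ has dimension two.

\subsection{Reduction to $k=1$}

\begin{lem}\label{l1}
Either the pole order of $g$ at $-\eta$ is lower than at $\eta$, or $T^2g=\epsilon g$
with $\epsilon=\pm1$ and $\epsilon^d=1$. In both cases $\Delta_{d+2j,j}=0$ for
$1\le j\le k$.
\end{lem}

\pf The second statement follows from the first, because the prefactor in
(\ref{onepair}) is then nonzero.

For the first, use (\ref{pairs}) with $a=\eta$ and assume $r_-\ne0$. If $r_+=0$, only
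one $K$ contributes and $T^2g$ is a multiple of $g$. The orders at $\pm\eta$ then
agree, a contradiction. So $\mu=r_-/r_+$ is finite and nonzero. Define
\[
X=\Big(\frac{g}{Tg}\Big)^d,\qquad R=\frac{T^2g}{g},\qquad
\tilde X=R^dX=\frac1{TX},\qquad Q(y)=\frac{R(y)}{R(y-\eta)} .
\]
The function $X$ is not constant, and (\ref{sym}) gives $R(y)R(-y-\eta)=1$. Also
$Q(y)=g(y-\eta)g(-y-\eta)/(g(y)g(-y))$, so $Q$ is even and $Q(0)=\mu^2$. With all
$w_r=0$, division by a common factor turns (\ref{pairs}) into
\begin{equation}\label{star}
\sum_K\mu^{|K|}\prod_{\substack{i<j\\ i,j\in K}}Q(y_i-y_j)
\Big(\prod_{i\in K}X(y_i)-\prod_{i\in K}\tilde X(y_i)\Big)=0 .
\end{equation}
Taking all the $y_i$ equal gives
\begin{equation}\label{Pi}
\Pi(X)=\Pi(\tilde X),\qquad \Pi(X)=\sum_{j=0}^k\binom kj\mu^{j^2}X^j .
\end{equation}
If $R$ is a constant $\epsilon$, then $\epsilon^2=1$, and the linear term of
(\ref{Pi}) gives $\epsilon^d=1$. Suppose then that $R$ is not constant. By
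(\ref{Pi}), $k\ge2$.

By (\ref{Pi}), if one of $X,\tilde X$ tends to infinity along a sequence, then so does
the other and $|R|\to1$. Take any sequence with $R(y_j)\to\infty$. Then
$\tilde X(y_j)$ is bounded, so $X(y_j)\to0$ and
$\tilde X(y_j-\eta)=1/X(y_j)\to\infty$. Consequently
\begin{equation}\label{seq}
|R(y_j-\eta)|\to1,\qquad Q(y_j)\to\infty .
\end{equation}

We claim that $R$ has a pole. If not, it has no zeros either. By (\ref{Pi}) and
$\tilde X=1/TX$, both $R(y)$ and $R(y-\eta)$ are algebraic over $\C(X)$, so they are
algebraically dependent. Borel's theorem \cite{Lang} says that a vanishing sum of
zero-free entire functions contains two with constant ratio. Hence
$R(y)^pR(y-\eta)^q$ is constant for some integers $(p,q)\ne(0,0)$. Now (\ref{seq})
forces $p=0$, so $R$ is constant. This proves the claim. By (\ref{seq}), $Q$ has a
pole $b$, and hence also a pole at $-b$.

If $k=2$, (\ref{Pi}) gives $X+\tilde X=-2\mu^{-3}$. Then (\ref{star}) becomes
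\[
\big[(X-\tilde X)(y_1)+(X-\tilde X)(y_2)\big]\big[1-\mu^{-2}Q(y_1-y_2)\big]=0,
\]
so $Q$ is constant, a contradiction. If $k\ge3$, put $y_2=\cdots=y_k=y$ and let
$y_1\to y\pm b$. The strongest pole comes from $K=\{1,\ldots,k\}$ alone, so
$R(y\pm b)R(y)^{k-1}$ is constant for both signs. Then $R^{(k-1)^2-1}$ is constant,
again a contradiction.\qed

\subsection{The case $N=3$}\label{s:three}

With $u_\pm=u\pm t/2$, the equation $\Delta_{3,1}=0$ is
\begin{equation}\label{det}
g_o(t)[g_e(u_+)-g_e(u_-)]+g_e(t)[g_o(u_+)+g_o(u_-)]
=g_e(u_+)g_o(u_-)+g_o(u_+)g_e(u_-).
\end{equation}
Equivalently, the determinant with rows $(1,g_e,g_o)$ vanishes at any three points
with sum zero. This holds whenever $g_e$ is constant, so (S1) is a solution.

Suppose that $g_e$ is not constant, and let $t\to0$ in (\ref{det}). If $g_e$ has a
pole at $0$, we obtain $g_o=\kappa g_e'$ with $\kappa\neq0$, and we put $f=g_e$.
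Otherwise $g_o$ has a simple pole at $0$, and $g_o=\kappa f'/f$ with
$f=1/(g_e-g_e(0))$. In both cases $f$ is even, has a pole at $0$, and (\ref{det})
holds with $(f,f')$ in place of $(g_e,g_o)$. This is the equation solved in
\cite{BBS}. Its leading order in $t$ shows that the pole is double. If
$f=t^{-2}+f_0+\cdots$, the next order gives $f'''=12(f-f_0)f'$. So in general
$f=c_1\wp+c_2$, where $\wp=-\zeta'$ belongs to some $\Lambda$.

Now $g$ is $\Lambda$-periodic and not even, so $\eta\notin\Lambda$. Since $\eta$ is a
pole, the first case is impossible. In the second case
\[
g=c_3+\frac{c_4\wp'+c_5}{\wp-\wp(\eta)},
\]
which is bounded away from its poles. The poles at $0$ and $\eta$ are simple. Suppose
that $2\eta\notin\Lambda$ and that $-\eta$ is a pole. This pole is simple. By
(\ref{sym}) $2\eta$ is a pole too, so $2\eta\equiv-\eta$ modulo $\Lambda$, and the
residue there equals its own negative. This is impossible. Thus $g$ has standard
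poles and is of type (I).

Finally let $g=c+g_o$ with $c\ne0$, so that $Tg_o=-g_o$, and let $k\ge2$. Then
$\Delta_{5,2}=0$ by Lemma \ref{l1}. Expand $\Delta_{5,2}$ in monomials in
$o_{ij}=g_o(x_i-x_j)$; only those of odd degree occur. Extract the part that changes
sign under $x_i\to x_i+\eta$ for each $i\le4$ and is invariant for $i=5$. It comes
from $I=\{i,5\}$ and consists of the monomials $o_{ia}o_{ib}o_{ic}$ and
$o_{ia}o_{5b}o_{5c}$, where $\{i,a,b,c\}=\{1,2,3,4\}$. The latter cancel under
$i\leftrightarrow a$. So $g_o$ satisfies $S_{4,1}=0$, and $g_o=A\phi$ by
\S\ref{s:odd}. Then $g$ is bounded away from its poles and has standard poles for the
group $\ker\chi$, with trivial character. It is of type (I).

\subsection{The poles when $N\ge4$}\label{s:poles}

From now on $d\ge2$. We identify symmetric sums of products
$f_1(u_1)\cdots f_d(u_d)$ with elements of the symmetric algebra of the space of
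meromorphic functions, and write $\odot$ for its product. Put
\[
P=\prod_rg(u_r),\qquad\check P=\prod_rg(-u_r),\qquad\partial=\sum_r\partial/\partial u_r .
\]
The four functions $P,\check P,\partial P,\partial\check P$ are linearly independent.
Indeed only the last two have the highest pole at $u_1=0$, and their leading
coefficients are multiples of $g^{\odot(d-1)}$ and $\cg^{\odot(d-1)}$.

Put $x_{1},x_2=y\pm t/2$ and $u_r=y-x_{r+2}$. The terms of $\Delta_{N,1}$ that can be
singular at $t=0$ are
\[
2g_e(t)\big(P-\check P+O(t^2)\big)+t\,g_o(t)\big(\partial P+\partial\check P+O(t^2)\big).
\]
Hence $g_e(t)$ and $tg_o(t)$ are bounded, and the pole at $0$ is simple. We normalise
its residue to be $1$.

Call $g$ \emph{exceptional} if $N=4$ and $g+Tg+T^2g=0$. We shall use the implication
\begin{equation}\label{tri}
TV=V\quad\Longrightarrow\quad T^2g=\pm g\quad\text{or}\quad g+Tg+T^2g=0 .
\end{equation}
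If $-\eta$ is a pole, this follows from Lemma \ref{l1}, because elements of $V$ have
at most a simple pole at $0$. Otherwise $T^{-1}g\in V$ is regular at $0$, so
$T^{-1}g=c(g+Tg)$. Replacing $x$ by $\eta-x$ gives $Tg=c(g+T^{-1}g)$, and the residue
at $0$ gives $c=-1$.

\begin{lem}\label{l2}
All poles of $g$ are simple, and each pole $a$ satisfies $T_ag\in\C\cg$ or $T_aV=V$.
If $T_ag\in\C g\cup\C\cg$ for every pole $a$, then $g$ has standard poles. This is the
case whenever $g$ is not exceptional.
\end{lem}

\pf For $\Delta_{N,1}=0$, equation (\ref{pairs}) reads
\begin{equation}\label{four}
r_+(T_ag)^{\odot d}-r_-(T_a\cg)^{\odot d}=r_+\cg^{\odot d}-r_-g^{\odot d}.
\end{equation}
Choose the sign of $a$ so that $r_+\ne0$. If $r_-=0$, then $T_ag\in\C\cg$. If
$r_-\ne0$, fix all the variables but one. The functions so obtained span $T_aV$ on
the left and $V$ on the right, so $T_aV=V$. In both cases $T_ag\in V$ and hence $m=1$.
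So all poles are simple, and $r_+\ne0$ at every pole.

Let $\Lambda=\{\lambda:T_\lambda g\in\C g\}$ and $T_\lambda g=\chi(\lambda)g$. This
group is discrete and does not contain $\eta$. By (\ref{sym}), $\chi^2=1$. By
(\ref{four}) with $a=\lambda$, $\chi^d=1$, that is, $\chi^n=1$. As $\cg=Tg$, the
second statement follows.

Suppose that $a$ is a pole with $T_ag\notin\C g\cup\C\cg$, so that $T_aV=V$. The
$d$-th powers of at most $d+1$ pairwise non-proportional vectors in a plane are
independent. So (\ref{four}) forces $d=2$.

The reflection $x\to\eta-x$ fixes $g$ and sends $T_ag$ to $T_{-a}g\in V$. It therefore
preserves $V$. So does $x\to-x$, and hence $TV=V$. If $g$ is not exceptional,
(\ref{tri}) gives $T^2=\epsilon=\pm1$ on $V$. Since $T_a$ commutes with the non-scalar
$T$, we have $T_a=b_0+b_1T$ on $V$, and $b_0b_1\ne0$ by the choice of $a$. Then
$r_+=b_0-b_1$ and $r_-=\epsilon b_1-b_0$. The coefficient of $g\odot\cg$ in
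(\ref{four}) is $2b_0b_1(r_+-\epsilon r_-)$ and must vanish. But
$r_+-\epsilon r_-$ equals $2r_+$ for $\epsilon=1$ and $-2b_1$ for $\epsilon=-1$, a
contradiction.\qed

\subsection{An addition theorem}\label{s:add}

We state the next lemma for germs, as Theorem \ref{t2} requires.

\begin{lem}\label{l3}
Let $g$ be meromorphic near $0$, with a pole at $0$, and neither even nor odd. Suppose
$\Delta_{N,1}=0$ with $N\ge4$. Then $g(x-y)$ is a rational function of finitely many
$g(\pm(x-c_i))$ and $g(\pm(y-c_i))$, and $g$ extends meromorphically to $\C$.
\end{lem}

\pf Call the variables $x,y,w_1,\ldots,w_d$. The equation has the form
\[
g(x-y)\,C_1(x,y)+g(y-x)\,C_1(y,x)=C_2(x,y),\qquad
C_1(x,y)=\prod_rg(x-w_r)-\prod_rg(w_r-y),
\]
where $C_2$ is a polynomial in the $g(\pm(x-w_r))$, $g(\pm(y-w_r))$ with coefficients
depending on $w$. As $w_1\to x$, the ratio $C_1(x,y)/C_1(y,x)$ tends to
$\pm\prod_{r\ge2}g(x-w_r)/g(w_r-x)$, which depends on $w_2$. So two choices of $w$,
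as small as we please, give independent linear equations, and Cramer's rule gives the
formula. If $g$ is meromorphic for $|x|<r$ and $|c_i|<r/4$, the formula extends it to
$|x|<3r/2$. We iterate.\qed

\begin{lem}\label{l4}
If $g$ is not exceptional, it is elliptic, rational, or rational in some $e^{ax}$.
\end{lem}

\pf We show that any two translates of $g$ are algebraically dependent. Since
$\cg=Tg$, Lemma \ref{l3} then makes $g(x+y)$ algebraic over $\C(g(x),g(y))$. By
Weierstrass' theorem \cite{Han}, a meromorphic function with such an addition theorem
is of one of the three stated kinds.

Let $D$ be any $\C$-linear derivation of the field of meromorphic functions of $z$. By
Lemma \ref{l3} and the quotient rule, there is a meromorphic function $\mathcal U$ on
$\C^2$ with $D[g(z-x)]=\mathcal U(z,x)$ for all $x$ outside a countable set $Z$. By
(\ref{sym}), $D[g(x-z)]=\mathcal U(z,x-\eta)$ for generic $x$.

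Apply $D$ to $\Delta_{N,1}=0$ with $x_N=z$. Then fix a generic $z$, and put
$U(x)=\mathcal U(z,z+x)$ and $W(x)=U(x-\eta)$. After translating the variables
$x_1,\ldots,x_{N-1}$ by $z$ we obtain
\begin{multline}\label{lin}
\sum_jU(x_j)\Big[\prod_{i\ne j}g(-x_i)-\prod_{i\ne j}g(x_i-x_j)\Big]\\
-\sum_jW(x_j)\Big[\prod_{i\ne j}g(x_i)-\prod_{i\ne j}g(x_j-x_i)\Big]=0 .
\end{multline}
The choice $D=d/dz$ gives the solution $U_0(x)=g'(-x)$. We claim that $U$ is always a
multiple of $U_0$.

Let $x_1=t\to0$, and form $P,\check P$ with the other $d$ variables. The terms with
$j=1$ are
\[
(U+W)(t)\,(\check P-P)+tU(t)\,\partial P-tW(t)\,\partial\check P
+O\big(t^2(|U(t)|+|W(t)|)\big).
\]
The remaining terms are
$-(d/t)\big(U\odot\cg^{\odot(d-1)}+W\odot g^{\odot(d-1)}\big)+O(1)$. Let $p$ be the
larger of the pole orders of $U$ and $W$ at $0$. If $p\ge2$, the coefficients of
$t^{-p}$ in $U$ and $W$ are opposite. If $p\ge3$, the coefficient of $t^{1-p}$
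contradicts the independence of $P,\check P,\partial P,\partial\check P$. So after
subtracting a multiple of $U_0$ we have $p\le1$. The coefficient of $t^{-1}$ then
gives, for some constant $\gamma$,
\[
(U-\gamma\cg)\odot\cg^{\odot(d-1)}=-(W+\gamma g)\odot g^{\odot(d-1)} .
\]
By unique factorisation, $U=\gamma\cg+\kappa g$ and $W=-\gamma g-\kappa\cg$, with
$\kappa=0$ unless $d=2$. The relation $TW=U$ becomes
\[
2\gamma\,Tg+\kappa(g+T^2g)=0 .
\]
If $\kappa=0$, then $\gamma=0$ and the claim holds. If $\kappa\ne0$, then $d=2$ and
$TV=V$. By (\ref{tri}), $T^2g=\pm g$, and the relation just displayed forces
$T^2g=-g$ and $\gamma=0$. But for $(U,W)=(g,-\cg)$, the residue of (\ref{lin}) at
$x_1=\eta$ is $-2\big(g(x_2)\cg(x_3)+\cg(x_2)g(x_3)\big)\ne0$. This proves the claim.

Thus $\mathcal U(z,x)=c(z)g'(z-x)$ for some function $c$. Suppose that two translates
of $g$ are algebraically independent. Shifting both, we may take them to be
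$g(z-x_1)$ and $g(z-x_2)$ with $x_1,x_2\notin Z$; the set $Z$ does not depend on $D$.
Some derivation $D$ annihilates the first but not the second. The first condition
gives $c=0$, contradicting the second.\qed

\subsection{Functions with a pole at infinity}\label{s:trig}

In this subsection $N\ge4$, and $g$ has standard poles and is of one of the three
kinds in Lemma \ref{l4}. If $g$ is bounded away from its poles, it is of type (I) or
(II). So we assume that it is not, and in particular that it is not elliptic.

Put $\theta=\eta/2$ and $G(y)=g(y+\theta)$. This function is even. The product
$\prod_{i=1}^NG(y-x_i)$ is $\Lambda$-periodic in $y$, and the sum of its residues at
the points $x_i\pm\theta$ is a nonzero constant times $\Delta_{N,1}$.

If $g$ is rational, then $G$ is a polynomial of degree $p\ge1$ plus
$C/(y^2-\theta^2)$ with $C\neq0$. The equation gives $\oint G^{N-1}G^{(r)}dy=0$ on a
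large circle for every $r$. For $r=(N-1)p-1>p$, the integrand is asymptotic to a
nonzero multiple of $1/y$, a contradiction.

So $\Lambda$ has rank $1$. After rescaling $x$ there are two cases:
\begin{itemize}
\item[(a)] $\chi=1$ and $\Lambda=2\pi\Z$; we put $J=\Z$ and $L=1/(Y-2\cos\theta)$.
\item[(b)] $\chi\ne1$, $\Lambda=\pi\Z$ and $N$ is even; we put $J=2\Z+1$ and
$L=Y/(Y^2-4\cos^2\theta)$.
\end{itemize}
Here $Y=q+q^{-1}$ and $q=e^{iy}$. In both cases $G$ is a polynomial in $Y$ of degree
$p\ge1$ plus $CL$, with $C\ne0$. The expansion of $L$ at $q=0$ is
$\sum_{0<j\in J}q^j\sin j\theta/\sin\theta$. So $G=\sum_{j\in J}c_jq^j$ near $q=0$,
with
\begin{equation}\label{coef}
c_j-c_{-j}=C\,\frac{\sin j\theta}{\sin\theta}\qquad(j\in J).
\end{equation}
The support $\Sigma=\{j:c_j\ne0\}$ has least element $-p$. Near $q=\infty$ we have
$G=\sum c_{-j}q^j$. The residue theorem therefore shows that $\Delta_{N,1}=0$ if and
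only if
\begin{equation}\label{zs}
c_{j_1}\cdots c_{j_N}=c_{-j_1}\cdots c_{-j_N}\qquad\text{whenever }j_1+\cdots+j_N=0 .
\end{equation}
This is in the spirit of the transform method of \cite{BSB1,BSB2}. In particular,
\emph{no $N$ elements of $\Sigma$, repetitions allowed, sum to zero if one of them
exceeds $p$.}

Taking $N-1$ copies of $-p$ shows that $(N-1)p\notin\Sigma$, although it lies in $J$.
By (\ref{coef}), $e^{2i\theta}$ has a finite order $M\ge2$ dividing $(N-1)p$. In case
(b), $M$ is odd. If $j\in J$ and $M\nmid j$, then at least one of $\pm j$ lies in
$\Sigma$. If $j>p$, then $j\in\Sigma$ exactly when $j\in J$ and $M\nmid j$.

Now take $N-2$ copies of $-p$, an element $j\in\Sigma$, and $(N-2)p-j$. This gives
\begin{equation}\label{cong}
j\in\Sigma,\quad j<(N-3)p\quad\Longrightarrow\quad j\equiv-p\pmod M .
\end{equation}
If $p>1$, apply this to whichever of $\pm1$ lies in $\Sigma$. So in all cases
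$p\equiv\pm1\pmod M$, and hence $M\mid N-1$. If $M\mid j$, then $c_j=c_{-j}$, and
(\ref{cong}) applied to $-|j|$ shows that $c_j=0$. Therefore
$(1+T+\cdots+T^{M-1})g=0$. Since $g$ is not odd, $M\ge3$.

We next show that $k=1$. Otherwise $\Delta_{N+2,2}=0$ by Lemma \ref{l1}. Translate
$x_1$ and $x_2$ together to $i\infty$. Each of the two sums has one term with $2N$
growing factors, and the other terms have $N$ or $4$. Since
$g(-x)/g(x)\to e^{-2ip\theta}$, we need $M\mid2N$. Together with $M\mid N-1$ this gives
$M\mid2$, a contradiction.

So $n=N$. If $N=4$, then $M=3$ and $g$ is exceptional; see \S\ref{s:exc}. Let $N\ge5$.

Suppose $p>1$. Apply (\ref{cong}) to $\pm2$ in case (a), and to $\pm3$ in case (b)
unless $M=3$. This forces $M=3$. Hence $N\ge7$ in case (a) and $N\ge10$ in case (b).
The number $j=p+3$ in case (a), or $j=p+6$ in case (b), lies in $\Sigma$ and is less
than $(N-3)p$. It is congruent to $p$ modulo $3$, contradicting (\ref{cong}).

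Thus $p=1$, and (\ref{cong}) gives $c_0=c_1=0$. So $G$ is a multiple of $Y-L$, and
\[
\Sigma=\{-1\}\cup\{j\in J:\ j\ge2,\ M\nmid j\}.
\]
Every $N$-tuple from $\Sigma$ with sum zero contains an entry greater than $1$. Hence
(\ref{zs}) holds if and only if no such tuple exists. Adding $1$ to each entry, this
says that $N$ is not in the additive semigroup generated by
$\{j+1:j\in\Sigma,\ j\ge2\}$. The possibilities are as follows.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{case (a)}}&\multicolumn{3}{c}{\text{case (b), $N$ even}}\\
M&3&4&\ge5&3&5&\ge7\\ \hline
\text{generators}&3,5&3,4&3,4,5&6,8&4,10&4,6\\
\text{omitted }N\ge5&7&5&\text{none}&10&6&\text{none}
\end{array}
\]
These are exactly (S3) and (S4). Since (\ref{zs}) is equivalent to the equation, they
are indeed solutions.

\subsection{The exceptional case and Calogero's equation}\label{s:exc}

Let $N=4$ and $g+Tg+T^2g=0$. The eigenvalues of $T$ on $V$ are the primitive cube
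roots of unity $\xi$ and $\xi^{-1}$, and $x\to\eta-x$ exchanges the eigenspaces. So
\[
g(x)=\psi(x)+\psi(\eta-x)=\psi(x)+\xi\psi(-x),\qquad T\psi=\xi\psi ,
\]
where $\psi$ has a simple pole at $0$. Write $\psi_{ij}=\psi(x_i-x_j)$. In
$\Delta_{4,1}$ the monomials $\psi_{ia}\psi_{ib}\psi_{ic}$ and
$\psi_{ai}\psi_{bi}\psi_{ci}$ cancel, because $\xi^3=1$. What remains is a nonzero
multiple of the sum of
\begin{equation}\label{c4}
\psi_{12}\psi_{31}\psi_{41}+\psi_{21}\psi_{32}\psi_{42}
-\psi_{31}\psi_{32}\psi_{43}-\psi_{41}\psi_{42}\psi_{34}
\end{equation}
and its five images under the other choices of the pair $\{1,2\}$. These six
expressions transform by distinct characters under the shifts $x_i\to x_i+\eta$. So
the equation holds if and only if (\ref{c4}) vanishes.

For $\psi\in\cB$ it does vanish. In rank $2$ it is proportional to the sum of the
residues of the elliptic function $\psi(z-x_1)\psi(z-x_2)\psi(x_3-z)\psi(x_4-z)$, and
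the other members of $\cB$ are limits. Thus (S2) is a solution.

Conversely, rescale $\psi$ to have residue $1$ and let $x_3\to x_1$ in (\ref{c4}).
With $F=\psi\check\psi$ we obtain Calogero's equation \cite{Cal}
\[
\psi'(u)\psi(v)-\psi(u)\psi'(v)=\psi(u+v)\,[F(u)-F(v)] .
\]
We recall its classical solution. After removing a factor $e^{\alpha x}$ we have
$\psi=1/x+b_1x+b_2x^2+\cdots$. The orders $v^0$ and $v^1$ give
$\psi''=-2(F+3b_1)\psi$ and $2F\psi'=(F'-6b_2)\psi$. Eliminating $\psi$ and
integrating gives $F'^2=-4F^3-24b_1F^2+CF+36b_2^2$. So $F=-2b_1-\wp$ for a possibly
degenerate $\wp$, and $(-2b_1,-6b_2)$ lies on the Weierstrass cubic. If this point is
$(\wp(\nu),\wp'(\nu))$, then $\psi'/\psi=\zeta(x+\nu)-\zeta(x)-\zeta(\nu)$. If it is
the singular point, then $\psi=1/s$. Hence $\psi\in\cB$, and for $k=1$ we have (S2).

It remains to treat $k\ge2$, when $\Delta_{6,2}=0$. Let $a$ be a pole with $T_aV=V$.
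Then $T_a\psi=\tau\psi$ and $T_a\check\psi=\tau^{-1}\check\psi$ for some $\tau$. The
residue of $g$ at $0$ is now $1-\xi$, while $r_+=\tau-\xi/\tau$ and
$r_-=\xi\tau-1/\tau$. In (\ref{pairs}) for $\Delta_{6,2}$, put $w_1=w_2=0$ and let
$y_1\to y_2$. With pointwise products, the double pole gives
\[
r_+^4\big[(T_ag)^4-\cg^4\big]
+2r_+r_-(1-\xi)^2\big[(g\,T_ag)^2-(\cg\,T_a\cg)^2\big]
+r_-^4\big[g^4-(T_a\cg)^4\big]=0 .
\]
This is a quartic form in $\psi$ and $\check\psi$, whose ratio is not constant. So the
coefficient of $\psi^4$ vanishes. Multiplied by $\tau^4$, and with $X=\tau^2$, that
coefficient is
\begin{multline*}
(X-\xi)^4(X^2-\xi)+2(1-\xi)^3X^2(X-\xi)(\xi X-1)+(\xi X-1)^4(1-\xi X^2)\\
=(1-\xi^2)(X^3-1)^2 .
\end{multline*}
Hence $\tau^6=1$, and $T_ag$ is $\pm g$, $\pm Tg$ or $\pm T^{-1}g$. The last is
impossible, because $T^{-1}g=-g-\cg$ is regular at $0$. By Lemma \ref{l2}, $g$ has
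standard poles. It has period $3\eta$ and $\psi\in\cB$, so it is elliptic or rational
in an exponential. Since $k\ge2$, \S\ref{s:trig} shows that it is of type (I) or (II).

This completes the proof of Theorem \ref{t1}.

\section{Proof of Theorem 2}

If $h\in\cB$, then $g$ is of type (I) for every step, so (\ref{main}) holds.

Conversely, let $h$ be meromorphic for $|x|<4\rho$, with no zero or pole there except
perhaps at $0$. By the identity theorem, (\ref{main}) holds for all $|x_i|<\rho$ and
all complex $\eta$ with $0<|\eta|<\rho/10$. We write $g_\eta$ for the function
(\ref{sym}).

Suppose first that $h$ is regular at $0$. The argument of \S\ref{s:reg} is local, and
each of its outcomes satisfies $g_\eta(x+6\eta)=g_\eta(x)$. So
\[
h(-x-6\eta)h(x+5\eta)=h(-x)h(x-\eta)
\]
for all small $\eta$. Take logarithms and expand in $\eta$. The first order shows that
$h'/h$ is even, and the second then shows that $(h'/h)'=0$. Thus
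$h=be^{\alpha x}\in\cB$.

Now let $h$ have a pole at $0$. The only poles of $g_\eta$ in $|x|<3\rho$ are $0$ and
$\eta$. So $g_\eta$ is neither even nor odd, its even part is not constant, and
(\ref{onepair}) with $r_-=0$ gives $\Delta_{N,1}=0$. Then $g_\eta$ extends to $\C$, by
Lemma \ref{l3} if $N\ge4$ and by the local calculation in \S\ref{s:three} if $N=3$.
Theorem \ref{t1} applies to this extension. Types (T) and (S1)--(S4) would give a
pole at $-\eta$ or at some $M\eta$ with $2\le M\le5$. So $g_\eta$ is of type (I) or
(II), with a group $\Lambda_\eta\not\ni\eta$ and a character $\chi_\eta$.

The formula $h(x-\eta)=g_\eta(x)/h(-x)$, valid for all small $\eta$, enlarges any disc
about $0$ on which $h$ is meromorphic by a fixed amount. So $h$ extends to $\C$.

Let $\Omega$ be the countable $\mathbb Q$-span of the zeros and poles of $h$, and take
$\eta\notin\Omega$. The divisors of $h(-x)$ and $h(x-\eta)$ lie in the disjoint sets
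$\Omega$ and $\eta+\Omega$. The group $\Lambda_\eta$ lies in their union, and hence in
$\Omega$. Therefore the poles of $h$ are simple and form the group
$\Lambda=\Lambda_\eta$, which does not depend on $\eta$.

For $\lambda\in\Lambda$ put $f(x)=h(x+\lambda)/h(x)$. Then
$f(x-\eta)/f(-x-\lambda)=\chi_\eta(\lambda)=\pm1$ for uncountably many $\eta$. So $f$
is constant and $\chi_\eta=1$, and $g_\eta$ is of type (I).

Such a function has at most two zeros modulo $\Lambda$, and exactly two in rank $2$.
So $h$ has at most one, and exactly one in rank $2$. Consequently
$h=h_0e^{\vartheta}$, with $h_0\in\cB$ and $\vartheta$ entire. The function
$\exp(\vartheta(-x)+\vartheta(x-\eta))$ is a quotient of two functions of type (I)
with the same group. It has no zeros or poles and is invariant under $x\to\eta-x$, so
it is constant in $x$. Thus $\vartheta'(x-\eta)=\vartheta'(-x)$ for uncountably many
$\eta$. Hence $\vartheta'$ is constant and $h\in\cB$, which proves Theorem \ref{t2}.

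\end{document}
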